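\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\range}{range}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Connectivity of the random interlacement\\ via Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Procaccia and Tykesson, and independently R\'ath and Sapozhnikov, proved that $\lceil d/2\rceil$ trajectories suffice to join any two points of the random interlacement on $\Z^d$, and that fewer do not. We give a short proof for all $d\ge3$. It rests on one inequality: the intensity of the trajectories meeting two sets $A$ and $B$ is at least a constant times the probability that a random walk hits $B-A$. This reduces the upper bound to the elementary fact that the sum of $\lceil d/2\rceil$ independent random walk ranges is the whole lattice.
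\end{abstract}

\section{Introduction}

Sznitman's random interlacement \cite{Sz} is the subset of $\Z^d$, $d\ge3$, swept out by a Poisson cloud of doubly infinite random walk trajectories. A parameter $u>0$ sets the density of the cloud. Sznitman showed that this set is connected for every $u$. Procaccia and Tykesson \cite{PT} and R\'ath and Sapozhnikov \cite{RS} then determined how many trajectories a connection requires (Theorem~\ref{thm:main} is the formal statement):

\medskip
{\it Almost surely, every two points of the interlacement are joined by a chain of at most $\lceil d/2\rceil$ trajectories, and some two points are joined by no shorter chain.}
\medskip

The upper bound is the hard part. In \cite{PT} it is derived from the theory of stochastic dimension of \cite{BKPS}, which requires a four-point correlation estimate and a coupling proof of tail triviality. In \cite{RS}, layers of trajectories are grown inside a ball, two moments of their capacities are estimated, and a sequence of nearly independent scales is used in the manner of Wiener's test. The later extensions to several points \cite{LT} and to branching interlacements \cite{PZ,V} build on one or the other of these methods.

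We compare a chain of trajectories with a simpler object, the Minkowski sum $R_1+\dots+R_n$ of independent random walk ranges. Two facts are needed.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are infinite sets and simple random walk visits $B-A$ infinitely often, then almost surely some trajectory of the interlacement meets both $A$ and $B$.
\item[(b)] If $2n\ge d$, then $R_1+\dots+R_n=\Z^d$ almost surely.
\end{enumerate}
Fact (a) lets us exchange the $n-2$ middle summands in (b), one at a time, for trajectories of the interlacement, and this proves the upper bound. The argument involves no scales, no estimates on capacities of random sets, no pointwise bounds on the Green function and no zero-one law for the interlacement. Dimensions $3$ and $4$ need no separate treatment. Beyond the definition of the model we use only textbook tools, chiefly the last-exit decomposition, the Hewitt--Savage law and the Mecke formula.

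Fact (a), the inequality behind it (Lemma~\ref{lem:compare}) and the exchange argument are new as far as we know. The other ingredients are not. Fact (b) is a lattice counterpart of results on additive L\'evy processes \cite{KXZ}. For $n=2$ it is the classical intersection theorem for two walks \cite{ET,L}, and we prove it by the usual second moment method (compare \cite{LPS}). Sums of ranges with $2n<d$ are studied in \cite{AOSS}, where the sum of two ranges is compared with a branching random walk. Both \cite{PT} and \cite{RS} split the process into independent layers and link two independent walks, as we do. Our lower bound is the argument of \cite{RS}, with the Riemann--Lebesgue lemma in place of their convolution estimate.

Section~\ref{sec:prelim} contains the definitions and the theorem, and Section~\ref{sec:sums} proves (a) and (b). The upper and lower bounds follow in Sections~\ref{sec:upper} and~\ref{sec:lower}.

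We write $A\pm B=\{a\pm b:a\in A,\ b\in B\}$ and $\N=\{0,1,\dots\}$. The symbol $|\cdot|$ denotes the $\ell^1$ norm of a vector or the cardinality of a set.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random interlacements}

Fix $d\ge3$. Let $P_x$ be the law of simple random walk $(X_t)_{t\in\N}$ on $\Z^d$ started at $x$, and put $p_t(z)=P_0[X_t=z]$ and $g=\sum_t p_t$. For $A\subset\Z^d$ let
\[
H_A=\inf\{t\ge0:X_t\in A\},\qquad h_A(x)=P_x[H_A<\infty].
\]
A finite set $K$ has equilibrium measure $e_K(a)=P_a[X_t\notin K\text{ for all }t\ge1]$, $a\in K$, whose total mass is $\capa(K)$. Decomposing at the last visit to $K$ gives
\begin{equation}\label{e:lastexit}
\sum_{a\in K}g(a-x)\,e_K(a)=1\qquad\text{for all }x\in K.
\end{equation}
Recall also that $h_{\{y\}}(x)=g(x-y)/g(0)$.

Let $W^*$ be the space of doubly infinite nearest-neighbour paths that tend to infinity in both time directions, taken modulo time shift. Let $W_A^*$ consist of those that meet $A$. By \cite[Theorem 1.1]{Sz} there is a unique $\sigma$-finite measure $\nu$ on $W^*$ whose restriction to $W_K^*$ is as follows, for every finite $K$:
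\begin{quote}
The point $a$ of first entrance into $K$ is distributed according to $e_K$. Given $a$, the future has law $P_a$, and the past, read backwards, is an independent walk from $a$ conditioned not to return to $K$.
\end{quote}
For $u>0$, let $\omega_u$ be a Poisson point process on $W^*$ with intensity $u\nu$. The \emph{random interlacement} $\I^u$ is the union of the ranges of its trajectories. In particular, $\pr[\I^u\cap K=\emptyset]=e^{-u\capa(K)}$.

For arbitrary $A,B\subset\Z^d$ put
\[
\chi(A,B)=\nu(W_A^*\cap W_B^*)\in[0,\infty].
\]
Counting only the trajectories that enter $K$ and go on to hit $B$, we get
\begin{equation}\label{e:chilower}
\chi(A,B)\ge\sum_{a\in K}e_K(a)\,h_B(a)\qquad\text{for every finite }K\subset A.
\end{equation}
A trajectory through $x$ and $y$ enters $\{x,y\}$ at one of these points and goes on to hit the other. Since $e_{\{x,y\}}\le1\le g(0)$, this gives
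\begin{equation}\label{e:chiupper}
\chi(\{x\},\{y\})\le 2g(x-y).
\end{equation}
We will also use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $F\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{w_1,\dots,w_k}F(w_1,\dots,w_k,\omega_u)
=u^k\int\E F\Big(w_1,\dots,w_k,\omega_u+\sum_{i=1}^k\delta_{w_i}\Big)\,d\nu^{\otimes k},
\end{equation}
where the sum on the left is over ordered $k$-tuples of distinct trajectories of $\omega_u$.

\begin{definition}
Two sets $A,B\subset\Z^d$ are \emph{$k$-linked} if, for some $0\le j\le k$, there are points $z_0,\dots,z_j$ and trajectories $w_1,\dots,w_j$ of $\omega_u$ such that $z_0\in A$, $z_j\in B$, and each $w_i$ visits both $z_{i-1}$ and $z_i$. Points $x,y$ are $k$-linked if $\{x\},\{y\}$ are.
\end{definition}

For $x,y\in\I^u$ and $k\ge1$ this is the relation $x\mathcal M_u^{(k)}y$ of \cite{PT}, since a chain can be lengthened by repeating a trajectory through $y$.

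\begin{thm}[\cite{PT,RS}]\label{thm:main}
Let $d\ge3$, $u>0$ and $n=\lceil d/2\rceil$. Almost surely,
\begin{enumerate}
\item[(i)] every two points of $\I^u$ are $n$-linked;
\item[(ii)] some two points of $\I^u$ are not $(n-1)$-linked.
\end{enumerate}
\end{thm}

From now on $n=\lceil d/2\rceil$, so that $n\ge2$ and $2(n-1)<d\le 2n$.

\subsection{Green function and recurrent sets}

The value of the dimension enters only through the next lemma. For $0<\lambda<1$ let $g_\lambda=\sum_t\lambda^tp_t$. We write $f^{*k}$ for the $k$-th convolution power of $f$, $k\ge1$.

\begin{lem}\label{lem:fourier}
If $2k<d$, then $g^{*k}$ is finite and vanishes at infinity. If $2k\ge d$, then for every $z$ the ratio $g_\lambda^{*k}(z)/g_\lambda^{*k}(0)$ is at most $1$ and tends to $1$ as $\lambda\uparrow1$.
\end{lem}

\begin{proof}
With $\phi(\theta)=\frac1d\sum_{j=1}^d\cos\theta_j$, Fourier inversion gives
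\[
g_\lambda^{*k}(z)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{\cos(z\cdot\theta)}{(1-\lambda\phi(\theta))^k}\,d\theta .
\]
We have $1-\lambda\phi\ge(1-\phi)/2$. Also $1-\phi(\theta)$ is comparable to $|\theta|^2$, so $(1-\phi)^{-k}$ is integrable exactly when $2k<d$. In that case the formula extends to $\lambda=1$ by dominated convergence, and the Riemann--Lebesgue lemma applies. If $2k\ge d$, the mass of the positive measure $(1-\lambda\phi)^{-k}d\theta$ tends to infinity by Fatou's lemma, while its mass outside any neighbourhood of $0$ stays bounded. After normalization it therefore converges weakly to $\delta_0$, and the ratio is the mean of $\cos(z\cdot\theta)$ under the normalized measure.
\end{proof}

In particular $g$ vanishes at infinity, so $\sum_{x\in K}g(a-x)=o(|K|)$ as $|K|\to\infty$, uniformly in $a$. Summing \eqref{e:lastexit} over $x\in K$, we see that
\begin{equation}\label{e:capinf}
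\capa(K)\to\infty\quad\text{as }|K|\to\infty.
\end{equation}

For $A\subset\Z^d$, the function $x\mapsto P_x[X_t\in A\text{ infinitely often}]$ is harmonic, and by the Hewitt--Savage law it takes values in $\{0,1\}$. Hence it is constant. We call $A$ \emph{recurrent} if the constant is $1$, and \emph{transient} otherwise. Both properties are invariant under translations, and a finite union of transient sets is transient. By the Markov property, $A$ is recurrent if and only if $h_A\equiv1$.

\section{Minkowski sums}\label{sec:sums}

\subsection{Trajectories meeting two sets}

\begin{lem}\label{lem:compare}
For all $A,B\subset\Z^d$,
\[
h_{B-A}(0)\le g(0)\,\chi(A,B).
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $A$ is finite. Start $X$ at $0$ and let $H=H_{B-A}$. On $\{H<\infty\}$ write $X_H=b-a'$, with $b\in B$ and $a'\in A$ chosen as functions of $X_H$. For each $a\in A$, the shifted walk $a+X$ has law $P_a$. At time $H$ it is at $b+(a-a')$, and from there it hits $b$ with probability $g(a-a')/g(0)$. By the strong Markov property,
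\[
g(0)\,h_B(a)\ge E_0\big[g(a-a');\,H<\infty\big].
\]
Multiply by $e_A(a)$ and sum over $a\in A$. The left side becomes at most $g(0)\chi(A,B)$ by \eqref{e:chilower}, and the right side becomes $P_0[H<\infty]$ by \eqref{e:lastexit}.
\end{proof}

\begin{prop}\label{prop:bridge}
Let $A,B\subset\Z^d$ be infinite, with $B-A$ recurrent. Then $\chi(A,B)=\infty$. Consequently, for every $u>0$, almost surely some trajectory of $\omega_u$ meets both $A$ and $B$.
\end{prop}

\begin{proof}
Suppose that $\chi(A,B)<\infty$. If $B$ were recurrent, \eqref{e:chilower} would give $\capa(K)\le\chi(A,B)$ for all finite $K\subset A$, contrary to \eqref{e:capinf}. So $B$ is transient, and by symmetry so is $A$.

It follows that $\nu$-almost every trajectory visits only finitely many points of $A$. Indeed, on each $W^*_{\{x\}}$ the laws of the past and of the future are absolutely continuous with respect to $P_x$. Thus, as finite sets $K$ increase to $A$, the sets $W^*_{A\setminus K}\cap W_B^*$ decrease to a null set. They have finite measure, so we can fix a finite $K\subset A$ with
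\[
g(0)\,\chi(A\setminus K,B)<1.
\]
By Lemma~\ref{lem:compare}, the set $B-(A\setminus K)$ is transient. So is $B-K$, being a finite union of translates of $B$. Their union $B-A$ is then transient, a contradiction.

Finally, the probability that no trajectory meets both sets is $e^{-u\chi(A,B)}=0$.
\end{proof}

\subsection{Sums of ranges}

Let $X^1,\dots,X^n$ be independent simple random walks started at $0$, and let $R_1,\dots,R_n$ be their ranges.

\begin{prop}\label{prop:cover}
Almost surely, $R_1+\dots+R_n=\Z^d$.
\end{prop}

\begin{proof}
Fix $z\in\Z^d$. For $t\in\N^n$ let $S(t)=X^1_{t_1}+\dots+X^n_{t_n}$, which has law $p_{|t|}$. For $0<\lambda<1$ put
\[
Z=\sum_{t\in\N^n}\lambda^{|t|}\,\mathbf 1\{S(t)=z\},\qquad
G=g_\lambda^{*n}=\sum_{t\in\N^n}\lambda^{|t|}p_{|t|},
\]
so that $\E Z=G(z)$.

Every pair $s,t\in\N^n$ can be written uniquely as $s=m+r^-$, $t=m+r^+$ with $m\in\N^n$ and $r\in\Z^n$, where $r^\pm$ are the coordinatewise positive and negative parts. The variables $S(m)$, $S(s)-S(m)$ and $S(t)-S(m)$ use disjoint sets of increments, so they are independent. Hence
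\begin{align*}
\E Z^2&=\sum_{r\in\Z^n}\lambda^{|r|}\sum_{v\in\Z^d}p_{|r^-|}(v)\,p_{|r^+|}(v)\sum_{m\in\N^n}\lambda^{2|m|}p_{|m|}(z-v)\\
&\le G(0)\sum_{r\in\Z^n}\lambda^{|r|}p_{|r|}(0)\ \le\ 2^nG(0)^2.
\end{align*}
Here we bounded the sum over $m$ by $G(z-v)\le G(0)$, using Lemma~\ref{lem:fourier}, and summed over $v$ using the symmetry of the walk. By the Cauchy--Schwarz inequality, $\pr[Z>0]\ge2^{-n}G(z)^2/G(0)^2$. Letting $\lambda\uparrow1$ and using Lemma~\ref{lem:fourier} again, we obtain
\begin{equation}\label{e:positive}
\pr[z\in R_1+\dots+R_n]\ge2^{-n}\qquad\text{for every }z\in\Z^d.
\end{equation}

Let $C_j$ be the event that $S(t)=z$ for some $t$ with all $t_i\ge j$. The Markov property at time $j$ and \eqref{e:positive} give $\pr[C_j]\ge2^{-n}$. These events decrease, so $C=\bigcap_jC_j$ has probability at least $2^{-n}$. The event $C$ is invariant under finite permutations of the i.i.d.\ vectors $(X^i_j-X^i_{j-1})_{i\le n}$, $j\ge1$. By the Hewitt--Savage law, $\pr[C]=1$. As $z$ was arbitrary, the proposition follows.
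\end{proof}

\section{Upper bound}\label{sec:upper}

We first link two independent walks, and then pass to two trajectories of $\omega_u$. Take $R_1,\dots,R_n$ as above and independent of $\omega_u$.

\begin{prop}\label{prop:walks}
For all $x,y\in\Z^d$, the sets $x+R_1$ and $y+R_n$ are almost surely $(n-2)$-linked.
\end{prop}

\begin{proof}
Realize $\omega_u$ as the sum of $n$ independent copies $\sigma_1,\dots,\sigma_n$ of $\omega_{u/n}$, independent of the walks. Let $A_1=x+R_1$, and let $A_{k+1}$ be the union of $A_k$ and the ranges of all trajectories of $\sigma_k$ that meet $A_k$. For $1\le k\le n-1$ put
\[
B_k=y+R_{k+1}+\dots+R_n .
\]
All these sets are almost surely infinite. We show by induction that, for $1\le k\le n-1$,
\begin{equation}\label{e:induction}
B_k-A_k=\Z^d\quad\text{almost surely.}
\end{equation}
For $k=1$ this is Proposition~\ref{prop:cover}, because $-R_1$ has the same law as $R_1$.

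Assume \eqref{e:induction} for some $k\le n-2$, and let $D=B_{k+1}-A_k$. Then $R_{k+1}+D=\Z^d$ almost surely, which means that $z-R_{k+1}$ meets $D$ for every $z$. Now $z-R_{k+1}$ is the range of a simple random walk started at $z$ and independent of $D$. Hence $\E h_D(z)=1$ for every $z$, and $D$ is almost surely recurrent.

Fix $z\in\Z^d$ and condition on the pair $(A_k,B_{k+1})$, which is independent of $\sigma_k$. The set $(B_{k+1}-z)-A_k=D-z$ is recurrent. By Proposition~\ref{prop:bridge}, almost surely some trajectory of $\sigma_k$ meets both $A_k$ and $B_{k+1}-z$. Its range lies in $A_{k+1}$, so $z\in B_{k+1}-A_{k+1}$. This completes the induction.

For $k=n-1$, \eqref{e:induction} gives $0\in B_{n-1}-A_{n-1}$, so $y+R_n$ meets $A_{n-1}$. By construction, every point of $A_{n-1}$ is $(n-2)$-linked to $x+R_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $x,y\in\Z^d$. Let $N$ count the pairs $(w,w')$ of distinct trajectories of $\omega_u$ such that $w$ visits $x$, $w'$ visits $y$, and their ranges are not $(n-2)$-linked. Adding trajectories cannot destroy a link, so \eqref{e:mecke} gives
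\[
\E N\le u^2\int_{W^*_{\{x\}}\times W^*_{\{y\}}}\pr\big[\range(w),\range(w')\text{ are not $(n-2)$-linked}\big]\,\nu(dw)\,\nu(dw').
\]
Under this finite product measure, once normalized, the futures of $w$ and $w'$ from their first visits to $x$ and $y$ are independent simple random walks. The integral therefore vanishes by Proposition~\ref{prop:walks}, and $N=0$ almost surely.

If $x,y\in\I^u$, choose trajectories $w$ through $x$ and $w'$ through $y$. Either $w=w'$, or their ranges are $(n-2)$-linked. In both cases $x$ and $y$ are $n$-linked. Since there are countably many pairs $x,y$, this proves (i).
\end{proof}

\section{Lower bound}\label{sec:lower}

Here we follow the first moment argument of \cite[Section 3]{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $x\ne y$. In a shortest chain from $x$ to $y$ the trajectories are distinct. Writing $z_0=x$ and $z_k=y$, we get from \eqref{e:mecke} and \eqref{e:chiupper} that
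\begin{equation}\label{e:first}
\begin{aligned}
\pr[x,y\text{ are $(n-1)$-linked}]
&\le\sum_{k=1}^{n-1}\ \sum_{z_1,\dots,z_{k-1}}\ \prod_{i=1}^ku\,\chi(\{z_{i-1}\},\{z_i\})\\
&\le\sum_{k=1}^{n-1}(2u)^kg^{*k}(y-x).
\end{aligned}
\end{equation}
Since $2(n-1)<d$, this tends to $0$ as $|y-x|\to\infty$, by Lemma~\ref{lem:fourier}.

Let $L$ be the event that every two points of $\I^u$ are $(n-1)$-linked. Take a finite set $K$ and $z\in\Z^d$. On $L$, either $\I^u$ misses one of $K$ and $K+z$, or these two sets are $(n-1)$-linked. Thus
\[
\pr[L]\le2e^{-u\capa(K)}+\sum_{x,y\in K}\pr[x,\,y+z\text{ are $(n-1)$-linked}].
\]
Let $|z|\to\infty$ and then $|K|\to\infty$. By \eqref{e:first} and \eqref{e:capinf}, $\pr[L]=0$.
\end{proof}

Part (ii) remains true if consecutive trajectories in a chain need only pass through neighbouring vertices. In that case $g^{*k}$ in \eqref{e:first} is replaced by a finite sum of its translates, which still vanishes at infinity.

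\section{Open questions}

Lacoin and Tykesson \cite{LT} found the number of trajectories needed to join $k$ points. For odd $d$, the main step of their upper bound produces a trajectory that meets three given sets. Is there a version of Proposition~\ref{prop:bridge} for three sets that yields their result?

Lemma~\ref{lem:compare} uses the commutativity of $\Z^d$: the walks $a+X$ and $a'+X$ keep the same relative position at all times. We do not know what should replace it on the Cayley graph of a non-abelian group.

\end{document}
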